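\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\K{\mathbb K}
\newcommand\Hy{\mathcal H}
\newcommand\Nb{\mathcal N}
\newcommand\Id{\mathrm{Id}}

\begin{document}

\title[Trivial centralizers for hyperbolic flows]{A short proof that typical hyperbolic flows have trivial centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bakker, Fisher and Hasselblatt that a generic $C^\infty$ Axiom A flow without cycles commutes only with its own time-$t$ maps. The proof gives a $C^\infty$-open and dense set of such flows in every dimension, with or without sinks and sources, and it covers transitive Anosov flows. It uses the fact, proved here, that a smooth symmetry of any smooth Axiom A flow is determined by its infinite jet at one point. We also show that the $C^1$-openness asserted in one of the original statements fails on the 2-sphere.
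\end{abstract}

\subjclass[2020]{37D20, 37C10, 37C20}
\maketitle
\tableofcontents

\section{Introduction}

A symmetry of a flow preserves whatever can be built canonically from the flow. To rule out symmetries it therefore suffices to build one object that depends continuously on the flow, is easy to perturb, and leaves a symmetry no room to move. For hyperbolic flows we find such an object in a function on a compact abelian group of dimension at most two.

That typical dynamical systems should have no symmetries is the subject of Smale's twelfth problem \cite{Smale}. For hyperbolic flows this is the main result of Bakker, Fisher and Hasselblatt \cite{BFH}, and our purpose is to simplify its proof.

\begin{definition}
Throughout, $M$ is a closed connected manifold, and ``smooth'' means $C^\infty$. We identify a smooth flow $\Phi=(\varphi^t)_{t\in\R}$ on $M$ with its generating vector field $X$ and use the $C^\infty$-topology unless we say otherwise. A \emph{symmetry} of $\Phi$ is a smooth diffeomorphism that commutes with every $\varphi^t$. The group $\mathcal C^\infty(\Phi)$ of symmetries is the \emph{centralizer} of $\Phi$. It is \emph{trivial} if it equals $\{\varphi^t\mid t\in\R\}$.
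\end{definition}

\subsection{Earlier work in discrete time}
Kopell \cite{Kopell} and Anderson \cite{Anderson} showed how severely a contraction constrains the smooth maps that commute with it. On this basis Palis and Yoccoz \cite{PY} proved generic triviality of the centralizer for smooth Axiom A diffeomorphisms with strong transversality, and obtained an open dense set when there is a periodic sink or source. Fisher \cite{Fisher} replaced strong transversality by the absence of cycles, using perturbations that link the basins of attractors. Rocha and Varandas \cite{RV}, inspired by work of Jungreis and Hirsch on Anosov flows \cite{JH}, proved generic triviality on basic sets. In the $C^1$-topology, trivial centralizer is generic among all diffeomorphisms \cite{BCW}, but it does not hold on an open dense set \cite{BCVW}.

\subsection{Earlier work in continuous time}
Sad \cite{Sad} treated vector fields that commute with an Axiom A flow, and Obata \cite{Obata} showed that a $C^1$-generic Axiom A flow commutes with no $C^1$ diffeomorphism besides its time-$t$ maps. The work closest to ours is \cite{BFH}, which carries the method of \cite{PY,Fisher} over to flows.

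\begin{notation}
Let $\Hy(M)$ be the set of smooth Axiom A flows on $M$ without cycles. As in \cite{BFH}, $\mathcal A^\infty(M)\subset\Hy(M)$ consists of those that are not transitive Anosov flows, and $\mathcal A_1^\infty(M)\subset\mathcal A^\infty(M)$ of those that have a fixed or periodic sink or source. All three sets are open.
\end{notation}

Theorems 1.5 and 1.6 of \cite{BFH} assert that the centralizer is trivial on an open dense subset of $\mathcal A_1^\infty(M)$, on a residual subset of $\mathcal A^\infty(M)$, and on an open dense subset of $\mathcal A^\infty(M)$ if $\dim M=3$. The proof first links the basins by perturbation. It then distinguishes three configurations for the basin of a sink, and in each it removes the compact and the noncompact part of a matrix group by separate perturbations. Homoclinic points are used when there is no sink or source, and dimension three requires a further argument.

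\subsection{Results}
We obtain the three assertions together from a stronger one.

\begin{theorem}\label{t.main}
The flows with trivial centralizer contain a $C^\infty$-open and $C^\infty$-dense subset of $\Hy(M)$. In particular, the same is true in $\mathcal A^\infty(M)$ and in $\mathcal A_1^\infty(M)$.
\end{theorem}

Two things make the proof short. First, one function and one perturbation lemma replace the cases just listed. Second, there is no need to link basins, because the rigidity proved in \cite[Theorem 1.7]{BFH} for an open dense set of flows holds for all of them.

\begin{theorem}[Rigidity]\label{t.rigid}
Two symmetries of a smooth Axiom A flow that have the same infinite jet at some point are equal. In particular, they are equal if they agree on a nonempty open set.
\end{theorem}

Theorem \ref{t.main} departs from the wording of \cite{BFH} in one respect: in \cite[Theorem 1.5]{BFH} the $C^\infty$-dense subset of $\mathcal A_1^\infty(M)$ is said to be \emph{$C^1$-open}. That assertion is false in general, so a correction is necessary.

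\begin{proposition}\label{p.C1}
Every $C^1$-open and $C^\infty$-dense subset of $\mathcal A_1^\infty(S^2)$ contains a flow with nontrivial centralizer.
\end{proposition}

We use no result of \cite{BFH,Fisher,PY}, but several ideas come from these papers: to pin down a closed orbit, to read symmetries in its linearization, to compare this with a structure coming from a repeller, and to get openness from the semicontinuity of closed subgroups of a compact Lie group. Other debts are noted where they occur.

\section{Background}

A \emph{closed orbit} is a fixed point or a periodic orbit. A flow satisfies \emph{Axiom A} if its nonwandering set is hyperbolic and is the closure of the union of the closed orbits. Hyperbolic fixed points are allowed as isolated points of this set. Over the nonwandering set we have the splitting $E^s\oplus\R X\oplus E^u$. We write $W^s(y)$ and $W^u(y)$ for the \emph{strong} stable and unstable manifolds of a nonwandering point $y$, and $W^s(Y)$, $W^u(Y)$ for their unions over $y\in Y$. For $x\in W^s(y)$ the distance $d(\varphi^tx,\varphi^ty)$ decays exponentially as $t\to+\infty$, and likewise for $W^u$ as $t\to-\infty$. Symmetries preserve $X$, the nonwandering set, the splitting, and these families of manifolds.

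We rely on the following standard facts and their time-reversed versions \cite{BR,FH,PdM,PS}.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \emph{Spectral decomposition.} The nonwandering set of an Axiom A flow is a finite disjoint union of compact transitive locally maximal invariant sets, the \emph{basic sets}. If $y,y'$ are sufficiently close points of a basic set, then $W^u(y')$ meets $W^s(\varphi^ty)$ for some $t$. Every point of $M$ lies in $W^s(y)$ for some nonwandering $y$.

\item\label{H2} \emph{Repellers.} The basins $W^u(\Lambda)$ of the repelling basic sets $\Lambda$ are open, and their union is dense. If $\gamma$ is a closed orbit in a repeller $\Lambda$, then $W^s(\gamma)\subset\Lambda$ and $W^u(\gamma)$ is dense in $W^u(\Lambda)$. If $\Lambda\neq\gamma$, then $\Lambda$ contains no fixed point, and $E^s$ and $E^u$ are nonzero on $\Lambda$.

\item\label{H3} \emph{Stability.} $\Hy(M)$ is open. After a small perturbation of a flow in $\Hy(M)$, the basic sets, attractors and repellers are the continuations of the old ones and are orbit-equivalent to them. The splitting is jointly continuous in the flow and the point. A hyperbolic closed orbit has a neighborhood in which, for all nearby flows, its continuation is the only complete orbit. Its period varies continuously with the flow, and so do its local strong stable and unstable manifolds in the $C^\infty$-topology.
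\end{enumerate}

A \emph{sink} or \emph{source} is an attractor or repeller that consists of one closed orbit.

\section{Centralizers of Axiom A flows}

Here is the plan. Subsection \ref{s.rigid} proves Theorem \ref{t.rigid}, so that a symmetry only needs to be identified on an open set. Subsections \ref{s.good} and \ref{s.linear} provide a closed orbit that all symmetries preserve, together with coordinates and vector fields along its stable manifold on which they act linearly. In Subsection \ref{s.function} we evaluate a canonical 1-form on these vector fields. This yields a function $h$ on a compact group, and symmetries act on that group by translations that preserve $h$. Subsection \ref{s.perturb} alters $h$ by a time change, and Subsection \ref{s.proof} concludes.

\subsection{Rigidity: from one jet to the whole manifold}\label{s.rigid}
Kopell and Anderson \cite{Kopell,Anderson} use the fact that flatness outweighs exponential distortion along a contraction. We apply the same estimate in all directions at once, which lets it pass through saddles.

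\begin{proof}[Proof of Theorem \ref{t.rigid}]
Let $f$ be a symmetry and $F$ the set of points at which $f$ and $\Id$ have the same infinite jet. This set is compact and $\Phi$-invariant. We assume $F\neq\emptyset$ and show that $F$ is open, so that $F=M$. By Taylor's formula there are constants $C_n$ with
\[
d(fw,w)\le C_n\,d(w,F)^n\qquad(w\in M,\ n\ge1).
\]

\emph{Step 1: If $d(\varphi^ty,F)\le Ce^{-ct}$ for some $C,c>0$ and all $t\ge0$, then $y\in F$; likewise in backward time.}
Choose $b>0$ such that each $\varphi^t$ is $e^{b|t|}$-Lipschitz. For $w\ne y$ near $y$ define $t>0$ by $d(w,y)=e^{-(b+c)t}$. Then $d(\varphi^tw,F)\le(C+1)e^{-ct}$, and since $f=\varphi^{-t}f\varphi^t$,
\[
d(fw,w)\le e^{bt}\,d(f\varphi^tw,\varphi^tw)\le C_n(C+1)^n\,d(w,y)^{(nc-b)/(b+c)}.
\]
As $n$ is arbitrary, $y\in F$.

\emph{Step 2: A basic set $\Lambda$ that meets $F$ is contained in $F$.}
Let $y\in\Lambda\cap F$ and let $y'\in\Lambda$ be close to $y$. By \ref{H1} there is a point $z\in W^s(\varphi^ty)\cap W^u(y')$. Step 1 gives $z\in F$ and then, in backward time, $y'\in F$. Thus $\Lambda\cap F$ is open, closed and invariant in the transitive set $\Lambda$.

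\emph{Step 3: $F$ is open.}
By Step 2, $F$ has a compact neighborhood $N$ that meets only those basic sets that lie in $F$. By \ref{H1} and Step 1, a point whose forward or backward semiorbit stays in $N$ belongs to $F$. Suppose that points $y_i\notin F$ converge to a point of $F$. Their forward semiorbits leave $N$, and the first times $t_i$ at which they reach $\partial N$ tend to infinity because $F$ is invariant. A limit point of $\varphi^{t_i}y_i$ then lies in $\partial N$ and has its backward semiorbit in $N$. So it lies in $F\cap\partial N=\emptyset$, a contradiction.
\end{proof}

\subsection{Fixing a closed orbit}\label{s.good}
For a closed orbit $\gamma$ and $p\in\gamma$, let $T$ be the least period of $\gamma$, or $T=1$ if $p$ is fixed. Put $A=D\varphi^T(p)$.

\begin{definition}
The closed orbit $\gamma$ is \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} every symmetry maps $\gamma$ to itself, and
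\item\label{G2} the eigenvalues of $A$ are simple and satisfy no relation $\lambda=\lambda'\lambda_1\cdots\lambda_k$ in which $k\ge1$, $\lambda'\neq1$, and $\lambda_1,\dots,\lambda_k$ lie all inside or all outside the unit circle. Repetitions are allowed.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l.good}
Let $\gamma$ be a closed orbit of $\Phi\in\Hy(M)$. Every neighborhood of $\Phi$ contains a nonempty open set of flows for which the continuation of $\gamma$ is good.
\end{lemma}

\begin{proof}
Comparing moduli bounds $k$ in \ref{G2} locally uniformly, so \ref{G2} is open. A small perturbation can change $DX(p)$, if $p$ is fixed, or the derivative of the Poincar\'e map, if not, into any nearby matrix. So we can make the eigenvalues of $A$ simple and then multiply all those other than $1$ by a common factor $c$ near $1$. In each relation the left side has degree at most 1 in $c$ and the right side has degree at least 2. Hence \ref{G2} holds for all but finitely many such $c$.

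For \ref{G1} we multiply $X$ by a function close to $1$ that is constant near $\gamma$, as in \cite{BFH}. If $p$ is fixed, we can thereby make $\det DX(p)$ differ from the value of $\det DX$ at the finitely many other fixed points. This condition is open and implies \ref{G1}.

If $p$ is periodic, only finitely many orbits have period at most $2T$. So we can arrange that the period of $\gamma$, again called $T$, is not a multiple of the period of any other orbit. Then for all nearby flows no other orbit has the same period as the continuation of $\gamma$, which gives \ref{G1}. Indeed, such orbits would otherwise accumulate on the orbit of a point $y=\varphi^Ty$, that is, on $\gamma$ or on a fixed point, contrary to \ref{H3}.
\end{proof}

\subsection{Linearization along a stable manifold}\label{s.linear}
The next lemma is the classical argument behind Sternberg's linearization of contractions \cite{Sternberg}. We include it because we need it for vector fields as well as for coordinates.

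\begin{lemma}\label{l.equation}
Let $P$ be a smooth local diffeomorphism of $(\R^s,0)$ such that the eigenvalues of $Q=DP(0)$ lie inside the unit circle. Let $B$ be a smooth function near $0$ whose values are invertible real or complex matrices, and let $d\ge0$. Suppose that no eigenvalue of $B(0)$ is a product of more than $d$ eigenvalues of $Q$, repetitions allowed. Then each polynomial map $u_0$ of degree at most $d$ with $u_0\circ P=Bu_0+O(|x|^{d+1})$ is the $d$-jet of a unique smooth germ $u$ with
\[
u\circ P=Bu.
\]
On a locally uniform neighborhood of $0$, the solution depends continuously in the $C^1$-topology on $(P,B,u_0)$.
\end{lemma}

\begin{proof}
Put $Lu=B^{-1}(u\circ P)$. On homogeneous polynomials of degree $k$, modulo higher order, $L$ acts by $u\mapsto B(0)^{-1}(u\circ Q)$. For $k>d$ this map does not have the eigenvalue $1$, so $Lu=u$ has exactly one formal solution that extends $u_0$.

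Choose a norm with $\|Q\|<1$, and $k>d$ with $\|B(0)^{-1}\|\|Q\|^k<1$. Let $\mathcal B$ be the Banach space of $C^k$ maps $v$ on the ball $|x|\le r$ with vanishing $(k-1)$-jet at $0$, normed by $\|v\|=\sup\|D^kv\|$. For $r\le1$ the derivatives of $v$ of order less than $k$ are bounded by $r\|v\|$. Hence, for small $r$,
\[
\|L\|_{\mathcal B}\le\|B(0)^{-1}\|\|Q\|^k+O(r)<1.
\]
If $u_1$ is the formal solution truncated after degree $k-1$, then $Lu_1-u_1\in\mathcal B$, and
\[
u=u_1+\sum_{n\ge0}L^n(Lu_1-u_1)
\]
is the only solution in $u_1+\mathcal B$. The terms depend continuously on the data and the convergence is locally uniform in the data. A larger $k$ gives the same solution on a smaller ball, so $u=L^nu$ shows that $u$ is smooth.
\end{proof}

\begin{corollary}\label{c.linear}
Let $\gamma$ be good, $p\in\gamma$, and $G=\{f\in\mathcal C^\infty(\Phi)\mid f(p)=p\}$.
\begin{enumerate}
\item\label{i.xi} There is a diffeomorphism $\xi\colon W^s(p)\to E^s(p)$ with $\xi\circ f=Df(p)\circ\xi$ for all $f\in G$. The same holds for $W^u(p)$.
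\item\label{i.e} Let $v\in T_pM\otimes\C$ be an eigenvector of $A$ with eigenvalue $\lambda'\neq1$. Then $Df(p)v=\mu(f)v$ with $\mu(f)\in\C^*$ for $f\in G$, and $v$ extends to a nowhere vanishing section $e$ of $TM\otimes\C$ over $W^s(p)$ with
\[
Df(e(x))=\mu(f)\,e(fx)\qquad(f\in G,\ x\in W^s(p)).
\]
\end{enumerate}
On compact sets, $\xi$, $D\xi$ and $e$ depend continuously on $(\Phi,p,v)$. A perturbation supported away from $\gamma\cup\varphi^{[0,\infty)}(x)$ changes neither $\xi(x)$ nor $e(x)$.
\end{corollary}

\begin{proof}
Let $P$ be the restriction of $\varphi^T$ to the local stable manifold of $p$. Each $f\in G$ preserves the germ of this manifold and commutes with $P$. Also, $Df(p)$ preserves each eigenline of $A$ because the eigenvalues are simple. By \ref{G2}, Lemma \ref{l.equation} applies with $B=A|_{E^s}$, $d=1$, $u_0=\Id$, which gives $\xi$. In a chart of $M$ it also applies with $B(x)=D\varphi^T(x)/\lambda'$, $d=0$, $u_0=v$, which gives $e$. The germs $Df(p)^{-1}\circ\xi\circ f$ and $x\mapsto\mu(f)Df(x)^{-1}e(fx)$ solve the same equations with the same initial jets, so they equal $\xi$ and $e$. Finally, the formulas
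\[
\xi(x)=A^{-n}\xi(\varphi^{nT}x),\qquad e(x)=(\lambda')^nD\varphi^{-nT}\big(e(\varphi^{nT}x)\big)\qquad(n\text{ large})
\]
extend both to $W^s(p)$ and give the remaining assertions.
\end{proof}

\subsection{An invariant function on a compact group}\label{s.function}
We assume $\dim M\ge2$ until the end of Subsection \ref{s.proof}, where the circle is treated. Take any flow in $\Hy(M)$. Reversing time does not change centralizers, so we may assume that one of the following holds.
\begin{itemize}
\item[(R)] Some repeller $\Lambda$ is not a closed orbit. (This includes $\Lambda=M$.) Let $\gamma$ be a periodic orbit in $\Lambda$, $p\in\gamma$, and $V=E^u(p)$.
\item[(S)] All attractors and repellers are sinks and sources. Let $\gamma$ be a sink, $p\in\gamma$, and $V=E^s(p)$.
\end{itemize}
In both cases $E^s(p)$ and $V$ are nonzero. By Lemma \ref{l.good} and \ref{H3}, every neighborhood of the given flow contains a nonempty open set $\Nb$ on which this situation persists, $\gamma$ is good, and in case (S) all sources are good. \emph{Theorem \ref{t.main} follows once we find a nonempty open subset of $\Nb$ on which the centralizer is trivial.}

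We shrink $\Nb$ when convenient. In particular, $p$ and the eigenvalues and eigenvectors below can be chosen continuously on $\Nb$, depending only on the germ of the flow along the closed orbit concerned. We keep the notation $G$ and $\xi$ of Corollary \ref{c.linear}.

\subsubsection*{The 1-form}
We define a set $U\subset M$ and covectors $\alpha_y\in T_y^*M$ for $y\in U$ such that
\begin{equation}\label{e.alpha}
\alpha(X)=1,\qquad f(U)=U,\qquad f^*\alpha=\alpha\qquad\text{for every symmetry }f.
\end{equation}
In case (R), take $U=\Lambda$ and $\ker\alpha=E^s\oplus E^u$. Note that $W^s(p)\subset U$.

In case (S), take $\alpha=d\tau$, where $\tau$ is defined as follows in the basin of each source. If the source is the orbit of a point $q$ of period $T'$, let $\tau=t\in\R/T'\Z$ on $W^u(\varphi^tq)$. This function is smooth because $(t,y)\mapsto\varphi^ty$ is a local diffeomorphism from $\R\times W^u(q)$ onto the basin. If the source is a fixed point, let $\eta$ be one complex eigencoordinate of its linearization. Then $\eta\circ\varphi^t=e^{\nu't}\eta$ with $\operatorname{Re}\nu'>0$, and we put $\tau=\log|\eta|/\operatorname{Re}\nu'$ where $\eta\neq0$. In either event $\tau\circ\varphi^t=\tau+t$, and every symmetry changes $\tau$ by a constant because the source is good. This gives \eqref{e.alpha}. The set $U$ on which $\tau$ is defined is open and dense by \ref{H2}, and the condition $y\in U$ is open in $(\Phi,y)$.

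In both cases $\alpha_y$ is jointly continuous in $(\Phi,y)$, by \ref{H3} and Corollary \ref{c.linear}.

\subsubsection*{The group}
Choose an eigenvalue $\lambda$ of $A|_{E^s}$. Let $\K=\R$ if $\lambda$ is real and $\K=\C$ otherwise. Identify the corresponding invariant line or plane in $E^s(p)$ with $\K$ so that $A$ acts as multiplication by $\lambda$. Every $Df(p)$ with $f\in G$ then acts on it as a scalar. The scalars that come from time-$t$ maps form the group $\lambda^\Z$ if $p$ is periodic. If $p$ is fixed, they form the group $e^{\nu\R}$, where $\nu$ is the eigenvalue of $DX(p)$ with $e^\nu=\lambda$.

A change of variable makes this group independent of the flow. Let $\lambda_0$ and $\Gamma$ be the eigenvalue and the group for one reference flow in $\Nb$, and put $\omega=\log(\lambda/\lambda_0)/\log|\lambda_0|$, which we may assume to be small. The automorphism $z\mapsto z|z|^\omega$ of $\K^*$ sends $\lambda_0$ to $\lambda$, and for fixed $p$ it sends $e^{\nu_0t}$ to $e^{\nu t}$. Set
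\[
x(z)=\xi^{-1}(z|z|^\omega)\in W^s(p)\qquad(z\in\K^*).
\]
For every flow in $\Nb$ there is now a homomorphism $\kappa\colon G\to\K^*$ with
\[
f(x(z))=x(\kappa(f)z),
\]
and $\kappa$ maps the time-$t$ maps in $G$ onto $\Gamma$. The quotient $K=\K^*/\Gamma$ is a compact abelian Lie group that does not depend on the flow. We write $\bar\kappa\colon G\to K$ for the induced homomorphism. If $\varphi^tx(z)=x(z')$, then $\varphi^tp=p$, so $z'/z\in\Gamma$. Thus distinct elements of $K$ correspond to distinct orbits, and none of these orbits is closed.

\subsubsection*{The function}
Take a basis of $V\otimes\C$ consisting of eigenvectors of $A$, with eigenvalues $\lambda_1,\dots,\lambda_n$. Let $e_j$ and $\mu_j$ be the corresponding sections and multipliers from Corollary \ref{c.linear}\eqref{i.e}. Whenever $x(z)\in U$, put
\[
a_j(z)=\alpha\big(e_j(x(z))\big),\qquad h_j(z)=|z|^{c_j}|a_j(z)|,\qquad\text{where }c_j=\frac{\log|\lambda_j|}{\log|\lambda_0|}.
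\]
For $f\in G$, \eqref{e.alpha} and Corollary \ref{c.linear} give
\begin{equation}\label{e.equivariance}
a_j(z)=\mu_j(f)\,a_j(\kappa(f)z),\qquad h_j(\kappa(f)z)=r_j(f)\,h_j(z),
\end{equation}
where $r_j(f)=|\kappa(f)|^{c_j}/|\mu_j(f)|$. If $f=\varphi^t\in G$, then $|\kappa(f)|=|\lambda_0|^{t/T}$ and $|\mu_j(f)|=|\lambda_j|^{t/T}$, so $r_j(f)=1$. Therefore $h=(h_1,\dots,h_n)$ descends to $K$. As a function of $(\Phi,k)$ it is defined and continuous on an open subset of $\Nb\times K$, which in case (R) is all of $\Nb\times K$.

\begin{lemma}\label{l.criterion}
Suppose that $h(1)$ is defined and that none of its components is zero. Then $h=h(1)$ on the subgroup $\bar\kappa(G)$ of $K$. If this subgroup is trivial, then so is the centralizer.
\end{lemma}

\begin{proof}
Let $f\in G$ and $k=\bar\kappa(f)$. Since $K$ is compact, $k^{m_i}\to1$ for some $m_i\to\infty$. By \eqref{e.equivariance},
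\[
r_j(f)^{m_i}h_j(1)=h_j(k^{m_i})\longrightarrow h_j(1)\neq0.
\]
So $r_j(f)=1$ for all $j$, and $h(k)=h(1)$.

Now suppose $\bar\kappa(G)=\{1\}$ and let $f$ be any symmetry. By \ref{G1}, after composing $f$ with a time-$t$ map we have $f\in G$ and $\kappa(f)=1$. Since $a_j(1)\neq0$, \eqref{e.equivariance} gives $\mu_j(f)=1$ for all $j$, that is, $Df(p)|_V=\Id$. By Corollary \ref{c.linear}\eqref{i.xi}, $f$ is the identity on $W^s(\gamma)$ in case (S) and on $W^u(\gamma)$ in case (R). The first set is open, and the second is dense in the open set $W^u(\Lambda)$. Theorem \ref{t.rigid} gives $f=\Id$.
\end{proof}

\subsection{Perturbations in a flow box}\label{s.perturb}
The vector $e_j(x)$ is determined by the future of $x$, whereas $\alpha_x$ depends on its past. We can therefore move one and keep the other. Hasselblatt \cite{Hasselblatt} used this independence to show that Anosov splittings typically have low regularity, and in case (R) the functions $a_j$ are relatives of the templates of Tsujii and Zhang \cite{TZ}. The effect of a time change on the strong subbundles is classical (see, e.g., \cite{Parry}); we derive the formula we need.

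\begin{lemma}\label{l.perturb}
For each $k\in K$, each of the following conditions defines an open dense subset of $\Nb$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{i.a} $h(k)$ is defined.
\item\label{i.b} $h(1)$ and $h(k)$ are defined, no component of $h(1)$ is zero, and $h(k)\neq h(1)$. Here we assume $k\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Openness follows from the continuity of $h$. To prove density, represent $k$ by $z\in\K^*$.

For a point $x\in W^s(p)\smallsetminus\{p\}$ and a small transverse disk $\Sigma\subset\R^{\dim M-1}$ centered at $x$, the \emph{box behind $x$} is $\varphi^{[-2,-1]}(\Sigma)$. We give it the coordinates $(t,y)\mapsto\varphi^ty$, in which $X=\partial_t$, and call $\{y=0\}$ its core. For small $\Sigma$ the box misses $\gamma\cup\varphi^{[0,\infty)}(x)$ and all sources. Fix a smooth function $\chi$ supported in $(-2,-1)$ with $\int\chi=1$, and a bump function $\beta$ supported in the interior of $\Sigma$ with $\beta=1$ near $0$.

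\ref{i.a} Only case (S) needs proof. The point $x=x(z)$ is wandering, so for small $\Sigma$ no orbit crosses the box behind $x$ twice. Since $U$ is open, dense and invariant, there are arbitrarily small $b\in\Sigma\cap U$. Replace $X$ by $X-\chi(t)\beta(y)\,b\cdot\partial_y$. This does not move $x(z)$. Its backward semiorbit now passes through $(-2,b)$ and from there follows an old orbit in $U$ to a source, near which nothing has changed. So $h(k)$ is defined for the new flow.

\ref{i.b} By \ref{i.a} we may assume that $x=x(1)$ and $x'=x(z)$ lie in $U$. They lie on different orbits, so we can take the box behind $x$ to miss $\varphi^{[0,\infty)}(x')$ as well. For a smooth function $\rho$ supported in this box and small $\epsilon$, consider the time change
\[
X'=X/(1+\epsilon\rho),
\]
with flow $\psi^s$ and 1-form $\alpha'$. The set $U$, the points $x,x'$, the vectors $e_j(x),e_j(x')$ and the exponents $c_j$ are the same for $X'$ as for $X$.

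\emph{The change in $\alpha$.} We have $\psi^{s(y,t)}(y)=\varphi^t(y)$ with $s(y,t)=t+\epsilon\int_0^t\rho(\varphi^ry)\,dr$. Differentiate this identity in $y$ along a vector $v$ at $x$ or $x'$, and apply $\alpha'$. Since $\alpha'$ is $\psi^s$-invariant and $\alpha'(X')=1$, we get
\begin{equation}\label{e.change}
\alpha'(v)=\alpha'(D\varphi^tv)+\epsilon\int_t^0d\rho(D\varphi^rv)\,dr\qquad(t\in\R).
\end{equation}
Let $\hat v=v$ in case (S), and let $\hat v$ be the $E^u$-component of $v$ in case (R). We claim that
\begin{equation}\label{e.affine}
\alpha'(v)=\alpha(v)+\epsilon I(v),\qquad\text{where }I(v)=\int_{-\infty}^0d\rho(D\varphi^r\hat v)\,dr.
\end{equation}
In case (S), $\alpha'=\alpha$ near the sources, so $\alpha'(D\varphi^tv)=\alpha(v)$ for $t\ll0$, and the claim follows. In case (R), $\alpha'$ is bounded on $\Lambda$. For $v\in E^u$, let $t\to-\infty$ in \eqref{e.change}. For $v\in E^s$, let $t\to+\infty$; the integral vanishes, so $\alpha'(v)=0$. Finally, $\alpha'(X)=1$ at $x$ and $x'$. This proves \eqref{e.affine}, which extends linearly to complex vectors.

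\emph{The choice of $\rho$.} Let $J$ be the set of $j$ with $\hat e_j(x)\notin\C X(x)$. In case (R) all $\hat e_j(x)$ are nonzero, so $J$ contains every index. In case (S) the $e_j(x)$ and $X(x)$ span $T_xM\otimes\C$, so $J\neq\emptyset$ because $\dim M\ge2$. (Both the nonvanishing and the spanning hold at $p$, hence near $p$, hence on $W^s(p)$ by invariance.) If $j\notin J$, then $e_j(x)$ is a nonzero multiple of $X(x)$, so $h_j(1)\ne0$ for $X'$ whatever $\rho$ is.

Choose $\ell\in T_x^*M$ with $\ell(X)=0$ and $\ell(\hat e_j(x))\neq0$ for all $j\in J$. Regard $\ell$ as a linear function of $y$ and take
\[
\rho(t,y)=\chi(t)\,\beta(y/\delta)\,\ell(y).
\]
As $\delta\to0$, the form $d\rho$ stays uniformly bounded, equals $\chi(t)\ell$ on the core, and tends to $0$ at every other point. The orbit of $x$ runs through the core once, and the orbit of $x'$ misses it. Dominated convergence therefore gives
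\[
I(e_j(x))\longrightarrow\ell(\hat e_j(x)),\qquad I(e_j(x'))\longrightarrow0.
\]
It applies because $\|D\varphi^r\hat v\|$ decays exponentially as $r\to-\infty$ in case (R), and because both backward semiorbits leave the box for good in case (S). Fix $\delta$ so small that $|I(e_j(x))|>|z|^{c_j}|I(e_j(x'))|$ for all $j\in J$.

By \eqref{e.affine}, for $j\in J$ the quantities $h_j(1)^2$ and $h_j(1)^2-h_j(k)^2$, computed for $X'$, are quadratic polynomials in $\epsilon$ with positive leading coefficient. So they are nonzero for all sufficiently small $\epsilon\neq0$. Since $\rho$ is now fixed, $X'\to X$ in the $C^\infty$-topology as $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}\label{s.proof}
The nontrivial elements of finite order in $K$ form a nonempty countable set. By Baire's theorem some $\Phi\in\Nb$ satisfies Lemma \ref{l.perturb}\ref{i.b} for all of them. We claim that every flow near $\Phi$ has trivial centralizer.

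Otherwise there are flows $\Phi_i\to\Phi$ with nontrivial centralizer. Denote their functions by $h^i$ and that of $\Phi$ by $h$. For large $i$, Lemma \ref{l.criterion} applies to $\Phi_i$ and gives a nontrivial subgroup $H_i\subset K$ on which $h^i=h^i(1)$. Along a subsequence, the closures of the $H_i$ converge in the Hausdorff metric to a closed subgroup $H$. Some neighborhood of $1$ in the Lie group $K$ contains no nontrivial subgroup, so $H\neq\{1\}$. As a nontrivial compact Lie group, $H$ contains an element $k\ne1$ of finite order. Choose $k_i\in H_i$ with $k_i\to k$. Then
\[
h(k)=\lim h^i(k_i)=\lim h^i(1)=h(1),
\]
contrary to the choice of $\Phi$. This proves the theorem for $\dim M\ge2$.

It remains to treat the circle. A flow without fixed points has a single orbit, so its centralizer is trivial. Otherwise Lemma \ref{l.good} lets us work in an open set of flows all of whose fixed points are good. Let $p$ be a sink and $f$ a symmetry. After composing $f$ with a time-$t$ map, $Df(p)=\pm1$. If $Df(p)=1$, then $f=\Id$ by Corollary \ref{c.linear} and Theorem \ref{t.rigid}. If $Df(p)=-1$, then $f^2=\Id$ for the same reason. Moreover, $f$ reverses orientation and so has exactly two fixed points. Thus the flow has just one other fixed point, a source $q$, and $Df(q)=-1$. The linearizations $\xi$ at $p$ and $\eta$ at $q$ then satisfy
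\[
\eta(\xi^{-1}(1))+\eta(\xi^{-1}(-1))=0.
\]
This is a closed condition on the flow. It has empty interior, because slowing the flow slightly on an interval in the backward semiorbit of $\xi^{-1}(1)$ changes the first term only.\qed

\section{Failure of \texorpdfstring{$C^1$}{C1}-openness}

The following argument adapts to flows the removal of the Mather invariant by Bonatti, Crovisier, Vago and Wilkinson \cite{BCVW}.

\begin{proof}[Proof of Proposition \ref{p.C1}]
Consider the flows on $S^2$ whose nonwandering set consists of a fixed sink $p$ and a fixed source $q$, both good and with nonreal eigenvalues. By Lemma \ref{l.good} they include a nonempty $C^\infty$-open subset of $\mathcal A_1^\infty(S^2)$. So it suffices to approximate any such $X$ in the $C^1$-topology by flows in $\mathcal A_1^\infty(S^2)$ with nontrivial centralizer.

Corollary \ref{c.linear} gives charts $\xi\colon S^2\smallsetminus\{q\}\to\C$ and $\eta\colon S^2\smallsetminus\{p\}\to\C$ in which $\varphi^t$ is multiplication by $e^{\nu t}$ and $e^{\nu't}$. Writing $\xi=e^{\nu t+i\theta}$ and $\eta=e^{\nu't'+i\theta'}$ defines two coordinate systems on $S^2\smallsetminus\{p,q\}$, with values in $\R\times\R/2\pi\Z$, in which $X=\partial_t=\partial_{t'}$. After replacing $\eta$ by $\bar\eta$ if necessary, they are related by
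\[
(t',\theta')=(t,\theta)+u(\theta),
\]
where $u=(u_1,u_2)$ is smooth and periodic and $1+du_2/d\theta>0$.

Take a smooth $\sigma\colon\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
\[
\Theta_n(t,\theta)=(t,\theta)+\sigma(t/n)\,u(\theta).
\]
The Jacobian of $\Theta_n$ is $1+\sigma(t/n)\,du_2/d\theta+O(1/n)$, which is bounded away from $0$ for large $n$. Then $\Theta_n$ is a proper local diffeomorphism of the cylinder that moves $t$ by a bounded amount and is the identity for $t\ge n$. Hence it is a diffeomorphism. The vector field $X_n=\Theta_n^*\partial_t$ satisfies
\[
X_n-X=-\tfrac1n\,\sigma'(t/n)\,(D\Theta_n)^{-1}u(\theta).
\]
This difference is supported in $0\le t\le n$, and it is $O(1/n)$ together with its first derivatives in $(t,\theta)$. Since $\log\xi$ is linear in $(t,\theta)$, in the chart $\xi$ the difference has the form $\xi\,v_n(\log\xi)$ with $\|v_n\|_{C^1}=O(1/n)$ and support in $|\xi|\le1$. So $X_n$ is smooth on $S^2$ and $X_n\to X$ in the $C^1$-topology. All nonconstant orbits of $X_n$ run from $q$ to $p$, so $X_n\in\mathcal A_1^\infty(S^2)$.

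Conjugating the translation by $(0,\pi)$ with $\Theta_n$ gives an involution that commutes with the flow of $X_n$. It is $\xi\mapsto-\xi$ near $p$ and $\eta\mapsto-\eta$ near $q$, so it extends smoothly to $S^2$. Its derivative at the sink is $-\Id$, so it is not a time-$t$ map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} B.~Anderson, \emph{Diffeomorphisms with discrete centralizer}, Topology \textbf{15} (1976), 143--147.

\bibitem{BFH} L.~Bakker, T.~Fisher, and B.~Hasselblatt, \emph{Centralizers of hyperbolic and kinematic-expansive flows}, arXiv:1903.10948 (2019). Statements and numbering refer to the arXiv text.

\bibitem{BCVW} C.~Bonatti, S.~Crovisier, G.~M. Vago, and A.~Wilkinson, \emph{Local density of diffeomorphisms with large centralizers}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 925--954.

\bibitem{BCW} C.~Bonatti, S.~Crovisier, and A.~Wilkinson, \emph{The $C^1$ generic diffeomorphism has trivial centralizer}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{109} (2009), 185--244.

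\bibitem{BR} R.~Bowen and D.~Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. \textbf{29} (1975), 181--202.

\bibitem{Fisher} T.~Fisher, \emph{Trivial centralizers for Axiom A diffeomorphisms}, Nonlinearity \textbf{21} (2008), 2505--2517.

\bibitem{FH} T.~Fisher and B.~Hasselblatt, \emph{Hyperbolic flows}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2019.

\bibitem{Hasselblatt} B.~Hasselblatt, \emph{Regularity of the Anosov splitting and of horospheric foliations}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 645--666.

\bibitem{JH} D.~Jungreis and M.~Hirsch, \emph{Rigidity of centralizers of Anosov flows}, Internat. J. Math. \textbf{2} (1991), 37--40.

\bibitem{Kopell} N.~Kopell, \emph{Commuting diffeomorphisms}, Global Analysis, Proc. Sympos. Pure Math., vol.~14, Amer. Math. Soc., 1970, pp.~165--184.

\bibitem{Obata} D.~Obata, \emph{Symmetries of vector fields: the diffeomorphism centralizer}, arXiv:1903.05883 (2019).

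\bibitem{PdM} J.~Palis and W.~de Melo, \emph{Geometric theory of dynamical systems}, Springer, 1982.

\bibitem{PY} J.~Palis and J.-C. Yoccoz, \emph{Rigidity of centralizers of diffeomorphisms}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 81--98.

\bibitem{Parry} W.~Parry, \emph{Synchronisation of canonical measures for hyperbolic attractors}, Comm. Math. Phys. \textbf{106} (1986), 267--275.

\bibitem{PS} C.~Pugh and M.~Shub, \emph{The $\Omega$-stability theorem for flows}, Invent. Math. \textbf{11} (1970), 150--158.

\bibitem{RV} J.~Rocha and P.~Varandas, \emph{The centralizer of $C^r$-generic diffeomorphisms at hyperbolic basic sets is trivial}, Proc. Amer. Math. Soc. \textbf{146} (2018), 247--260.

\bibitem{Sad} P.~Sad, \emph{Centralizers of vector fields}, Topology \textbf{18} (1979), 97--104.

\bibitem{Smale} S.~Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer \textbf{20} (1998), no.~2, 7--15.

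\bibitem{Sternberg} S.~Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. \textbf{79} (1957), 809--824.

\bibitem{TZ} M.~Tsujii and Z.~Zhang, \emph{Smooth mixing Anosov flows in dimension three are exponentially mixing}, Ann. of Math. (2) \textbf{197} (2023), 65--158.

\end{thebibliography}

\end{document}
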